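\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\U}{{\overline{U}_q^H(\mathfrak{sl}_2)}}
\newcommand{\M}{\mathcal M(r)}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\md}{\mathbf{d}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\qdim}{qdim}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Logarithmic Link Invariants of $\U$ via Residues\\ and Asymptotic Dimensions of the Singlet Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

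\begin{abstract}
Creutzig, Milas and Rupert computed the $(1,1)$-tangle invariants attached to projective modules of the unrolled quantum group $\U$ in terms of colored Alexander invariants, and deduced that open Hopf links reproduce the asymptotic dimensions of the singlet vertex algebra $\M$. We give a short proof of both results that does not construct a deformation of the projective modules. A character identity gives the modified trace of a tangle, and this trace determines the tangle invariant once it is compared with the trace of the Casimir element.
\end{abstract}

\maketitle

\section{Introduction}

This note deals with the restricted unrolled quantum group $\U$ at $q=e^{\pi i/r}$, $r\geq 2$, and with its relation to the singlet vertex operator algebra $\M$. A $(1,1)$-tangle acts on a simple $\U$-module by a scalar. On a non-simple indecomposable projective module its action also has a nilpotent part, called the logarithmic invariant. Creutzig, Milas and Rupert \cite{CMR} determined this action for every tangle and used it to give a topological meaning to the regularized asymptotic dimensions of $\M$. Our purpose is to simplify the proof.

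\subsection{Link invariants and vertex algebras}

The colored Alexander invariants were introduced in \cite{ADO} and reformulated with modified dimensions in \cite{GPT}. That logarithmic knot invariants are given by their derivatives was discovered, for the restricted quantum group, by Murakami and Nagatomo \cite{MN}; see also \cite{Mu}. These papers and \cite{CMR} share one method: an explicit family of modules is made to degenerate to a projective one. In \cite{CMR} this requires a change of basis in a $2r$-dimensional module, singular at the special parameter, and a computation of the action of each generator on four series of basis vectors.

For $\M$, regularized characters and their Verlinde ring come from \cite{CM}, and their asymptotics from \cite{CMW,BFM}. The tensor category of $\M$-modules and its relation to $\U$ have since been worked out in \cite{CMY,CLR}. We do not use those two papers.

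\subsection{Summary of the argument}

We deform a number instead of a module. Up to characters, a non-simple indecomposable projective $P$ is the difference of two tensor products $V_\lambda\otimes S_n$ and $V_\lambda\otimes S_{n-2}$, at a point $\lambda$ where the modified dimension is regular. On such products the modified trace of a tangle is visibly continuous in $\lambda$. This expresses the trace on $P$ as the limit of a sum of two terms, whose modified dimensions have simple poles with opposite residues. The cancellation of the poles controls the scalar part of the invariant. The finite part gives the nilpotent part up to a constant, and the Casimir element supplies the constant.

Several ingredients are familiar. Finding projectives inside tensor products with a Steinberg module, and moving the highest weight, are standard in Lie theory; see \cite{AJS} for such deformations. The decomposition of $V_0\otimes S_n$ is in \cite{CGP}. The modified traces on $P$ were computed from tensor product decompositions and partial traces in \cite{CGP,BBG}, where the Casimir element also plays a role. Tensor products are used to pass from generic to non-generic objects in \cite{GP}. What we add is the observation that the trace formula can be proved first, and that the rest follows from it. We assume no tensor product decomposition and no value of the trace on $P$, and we use no result of \cite{CMR}.

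\subsection{Results}

The notation is explained in Sections \ref{sec:singlet} and \ref{sec:qg}. The following are Theorems 1 and 2 of \cite{CMR}.

\begin{theorem}\label{thm:comparison}
Define $\varphi$ on the simple weight modules of $\U$ by
\[
\varphi(V_\alpha)=F_{\frac{\alpha+r-1}{\sqrt{2r}}},\qquad
\varphi(S_n\otimes\CC^H_{kr})=M_{1-k,n+1}.
\]
\begin{enumerate}
\item The map $\varphi$ is a bijection onto the irreducible $\M$-modules. It induces a ring isomorphism from the Grothendieck ring of weight modules to the ring \eqref{eq:fusion}, the Grothendieck ring of $\M$ as conjectured in \cite{CM}.
\item Let $X$ be simple, $k\in\Z$ and $0\le j\le r-2$. If $\re\epsilon<B^r_\epsilon$ and $\epsilon\in\mathbb S(k,j+1+r(k+1))$, then, with $P=P_j\otimes\CC^H_{kr}$,
\[
\qdim[\varphi(X)^\epsilon]=\frac{t_P(\Phi_{X,P}\circ x_{j,k})}{t_P(\Phi_{S_0,P}\circ x_{j,k})}.
\]
If $\re\epsilon>B^r_\epsilon$, then, with $\alpha=i\sqrt{2r}\,\epsilon$,
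\[
\qdim[\varphi(X)^\epsilon]=\frac{t_{V_\alpha}(\Phi_{X,V_\alpha})}{t_{V_\alpha}(\Phi_{S_0,V_\alpha})}.
\]
\end{enumerate}
\end{theorem}

Let $T$ be a $(1,1)$-ribbon graph whose open strand can be recolored, that is, runs from bottom to top without entering a coupon. The rest of $T$ carries arbitrary fixed colors and coupons. Coloring the open strand by $W$ gives $T_W\in\End(W)$. We write $T_{V_\lambda}=T(\lambda)\Id$, so that for typical $\lambda$
\[
T(\lambda)=\frac{t_{V_\lambda}(T_{V_\lambda})}{\md(V_\lambda)}.
\]

\begin{theorem}\label{thm:links}
Let $0\le j\le r-2$, $\ell\in\Z$, $P=P_j\otimes\CC^H_{\ell r}$ and $\lambda_\pm=\ell r\pm(r-1-j)$. The function $T(\lambda)$ is entire, and
\[
t_P(T_P)=\lim_{\delta\to0}\Big(t_{V_{\lambda_++\delta}}\big(T_{V_{\lambda_++\delta}}\big)+t_{V_{\lambda_-+\delta}}\big(T_{V_{\lambda_-+\delta}}\big)\Big).
\]
Moreover $T_P=a\,\Id_P+b\,x_{j,\ell}$, where $a=T(\lambda_+)=T(\lambda_-)$ and
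\[
b=\lim_{\delta\to0}\frac{T(\lambda_-+\delta)-T(\lambda_++\delta)}{[j+1][\delta]}
=\frac{r\{1\}^2}{2\pi i\{j+1\}}\big(T'(\lambda_-)-T'(\lambda_+)\big).
\]
\end{theorem}

This statement corrects two misprints in \cite{CMR}; see Remark \ref{rem:misprints}. The last section of that paper, on $C_1$-cofiniteness, is independent of these theorems and is not treated here.

\section{The singlet vertex operator algebra}\label{sec:singlet}

Throughout, $q^u=e^{\pi iu/r}$, $\{u\}=q^u-q^{-u}$ and $[u]=\{u\}/\{1\}$. For an integer $s\geq0$ we use the entire function
\[
\sigma_s(u)=\frac{\{su\}}{\{u\}}=q^{(s-1)u}+q^{(s-3)u}+\dots+q^{(1-s)u},\qquad \sigma_0=0.
\]

We recall the modules of $\M$ from \cite{Ad,CM}. Let $F_\mu$, $\mu\in\CC$, be the Fock modules, and put $L'=\frac1{\sqrt{2r}}\Z$ and $\alpha_{t,s}=\frac{(1-t)r+s-1}{\sqrt{2r}}$. The irreducible modules are the $F_\mu$ with $\mu\notin L'$ and the $M_{t,s}$ with $t\in\Z$, $1\le s\le r$. One has $M_{t,r}=F_{\alpha_{t,r}}$, and in the Grothendieck group
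\begin{equation}\label{eq:fock}
[F_{\alpha_{t,s}}]=[M_{t,s}]+[M_{t+1,r-s}]\qquad(1\le s\le r-1).
\end{equation}
The Verlinde product of \cite{CM} on this group is
\begin{equation}\label{eq:fusion}
\begin{split}
[F_\mu][F_\nu]&=\sum_{l=0}^{r-1}[F_{\mu+\nu-2l/\sqrt{2r}}],\qquad
[M_{t,s}][F_\nu]=\sum_{l=0}^{s-1}[F_{\nu+\alpha_{t,s-2l}}],\\
[M_{t,s}][M_{t',s'}]&=\sum_{l=0}^{\min(s,s')-1}N_{t+t'-1,\,s+s'-1-2l},
\end{split}
\end{equation}
where $N_{t,s}=[M_{t,s}]$ for $s\le r$, and $N_{t,s}=[M_{t-1,s-r}]+[M_{t,2r-s}]+[M_{t+1,s-r}]$ for $r<s<2r$.

With $\bar\mu=\mu-\frac{r-1}{\sqrt{2r}}$, the regularized characters are
\[
\ch[F_\mu^\epsilon]=\frac{e^{-2\pi\epsilon\bar\mu+\pi i\tau\bar\mu^2}}{\eta(\tau)},\qquad
\ch[M^\epsilon_{t,s}]=\sum_{n\ge0}\Big(\ch[F^\epsilon_{\alpha_{t-2n-1,r-s}}]-\ch[F^\epsilon_{\alpha_{t-2n-2,s}}]\Big).
\]
As in \cite{CMR}, our $\epsilon$ is the negative of the parameter in \cite{CM,BFM}. The asymptotic dimension $\qdim[M^\epsilon]$ is the limit of $\ch[M^\epsilon]/\ch[M^\epsilon_{1,1}]$ as $\tau\to0$ along the positive imaginary axis. For $k,m\in\Z$ set
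\[
B^r_\epsilon=-\min_{n\in\Z\setminus r\Z}\Big|\frac n{\sqrt{2r}}-\im\epsilon\Big|,\qquad
\mathbb S(k,m)=\Big\{\epsilon:\big|\sqrt{2r}\im\epsilon-2rk-m\big|<\tfrac12\Big\},
\]
and define
\begin{equation}\label{eq:psi}
\psi_{F_\mu}(u)=q^{(\sqrt{2r}\mu-r+1)u}\sigma_r(u),\qquad
\psi_{M_{t,s}}(u)=q^{(1-t)ru}\sigma_s(u).
\end{equation}
The two definitions agree on $M_{t,r}=F_{\alpha_{t,r}}$. Like \cite{CMR}, we take the values of the asymptotic dimensions from the literature. In our notation, \cite[Theorem 1.3(i),(ii),(vi)]{BFM} (see also \cite{CMW}) states that for irreducible $M$
\begin{equation}\label{eq:qdim}
\qdim[M^\epsilon]=
\begin{cases}
\psi_M(i\sqrt{2r}\,\epsilon)&\text{if }\re\epsilon>B^r_\epsilon,\\
\psi_M(m)&\text{if }\re\epsilon<B^r_\epsilon,\ \epsilon\in\mathbb S(k,m),\ m\notin r\Z.
\end{cases}
\end{equation}
The second value is $0$ for $F_\mu$ and $(-1)^{m(t-1)}\frac{\sin(\pi ms/r)}{\sin(\pi m/r)}$ for $M_{t,s}$. In particular it depends only on $m$ modulo $2r$.

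\section{The unrolled restricted quantum group}\label{sec:qg}

Apart from Lemma \ref{lem:char}, this section recalls background from \cite[Sections 2--6]{CGP}. The Hopf algebra $\U$ has generators $E,F,K^{\pm1},H$ and relations
\begin{gather*}
KE=q^2EK,\quad KF=q^{-2}FK,\quad [E,F]=\frac{K-K^{-1}}{\{1\}},\quad E^r=F^r=0,\\
[H,K]=0,\quad [H,E]=2E,\quad [H,F]=-2F.
\end{gather*}
Here $K$ is grouplike, $H$ is primitive, $\Delta E=1\otimes E+E\otimes K$ and $\Delta F=K^{-1}\otimes F+F\otimes1$. Let $\cC$ be the category of weight modules: finite-dimensional modules on which $H$ is diagonalizable and $K=q^H$. It is a ribbon category with pivotal element $K^{1-r}$. Its braiding $c$ is the action of
\begin{equation}\label{eq:R}
R=q^{H\otimes H/2}\sum_{n=0}^{r-1}\frac{\{1\}^{2n}q^{n(n-1)/2}}{\{1\}\{2\}\cdots\{n\}}\,E^n\otimes F^n
\end{equation}
followed by the flip. The partial trace of $g\in\End(W\otimes X)$ is $\ptr_X(g)=\mathrm{tr}_X\big((1\otimes K^{1-r})g\big)$, and the open Hopf link is $\Phi_{X,W}=\ptr_X(c_{X,W}c_{W,X})\in\End(W)$.

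Let $X(h)$ be the $h$-eigenspace of $H$. We regard the character of $X$ as the function
\[
\chi_X(u)=\sum_h\dim X(h)\,q^{hu}.
\]
It is additive in exact sequences and multiplicative on tensor products.

\subsection{Simple and projective modules}

For $\lambda\in\CC$, the module $V_\lambda$ has a basis $v_0,\dots,v_{r-1}$ with
\begin{equation}\label{eq:V}
Hv_k=(\lambda+r-1-2k)v_k,\qquad Ev_k=[k][k-\lambda]v_{k-1},\qquad Fv_k=v_{k+1},
\end{equation}
where $v_{-1}=v_r=0$. If $w\in W$ has weight $\lambda+r-1$ and $Ew=0$, then $v_k\mapsto F^kw$ is a morphism $V_\lambda\to W$. Every endomorphism of $V_\lambda$ is scalar, because it preserves the line of the generator $v_0$.

Call $\lambda$ \emph{typical} if $\lambda\in(\CC\setminus\Z)\cup r\Z$. For $0\le n\le r-1$ let $S_n$ be the simple module of highest weight $n$, and let $\CC^H_{kr}$ be the one-dimensional module of weight $kr$. The simple objects of $\cC$ are the typical $V_\lambda$ and the $S_n\otimes\CC^H_{kr}$ with $0\le n\le r-2$, $k\in\Z$. We have
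\begin{equation}\label{eq:chars}
\chi_{V_\lambda}=q^{\lambda u}\sigma_r,\qquad \chi_{S_n\otimes\CC^H_{kr}}=q^{kru}\sigma_{n+1}.
\end{equation}
The indecomposable projectives are the typical $V_\lambda$ and the modules $P=P_j\otimes\CC^H_{\ell r}$ with $0\le j\le r-2$, $\ell\in\Z$. The weights of the latter are given by
\begin{equation}\label{eq:charP}
\chi_P=\chi_{V_{\lambda_+}}+\chi_{V_{\lambda_-}},\qquad \lambda_\pm=\ell r\pm(r-1-j).
\end{equation}
Furthermore $\End(P_j)=\CC\Id\oplus\CC x_j$ with $x_j^2=0$, where $x_j$ is the nilpotent part of the action of the central element
\[
C=FE+\frac{qK+q^{-1}K^{-1}}{\{1\}^2}.
\]
See \cite[Theorem 5.2, Proposition 6.2 and its proof]{CGP}. In the basis used there, $x_j$ is the map $\mathsf w^H_j\mapsto\mathsf w^S_j$, so $x_{j,\ell}:=x_j\otimes\Id$ has the normalization of \cite{CMR}. Tensoring with $\CC^H_{\ell r}$ multiplies the actions of $E$ and $K$ by $(-1)^\ell$ and does not change that of $F$. Hence
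\begin{equation}\label{eq:casimir}
\End(P)=\CC\Id\oplus\CC x_{j,\ell},\qquad C|_P\in\CC\Id+(-1)^\ell x_{j,\ell}.
\end{equation}

\begin{lemma}\label{lem:char}
The characters of the simple modules are linearly independent, and so are those of the indecomposable projectives. In particular, projective modules with equal characters are isomorphic.
\end{lemma}

\begin{proof}
Each of these modules has its weights in one coset of $2\Z$, so it has a top weight. Within either list the top weights are pairwise distinct; for the projectives, note that $\lambda_+$ runs exactly once through $\Z\setminus r\Z$. In a nontrivial linear combination, a top weight $h$ of maximal real part therefore occurs in only one term. The functions $q^{hu}$ are linearly independent, so the combination is nonzero.
\end{proof}

\subsection{The modified trace}

The projectives form a tensor ideal. The modified trace is a family of linear forms $t_W:\End(W)\to\CC$, for $W$ projective, such that
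\[
t_W(gf)=t_{W'}(fg)\quad(f:W\to W',\ g:W'\to W),\qquad t_{W\otimes X}=t_W\circ\ptr_X\quad(X\in\cC).
\]
Put $\md(W)=t_W(\Id_W)$. For typical $\lambda$ one has $\md(V_\lambda)=d(\lambda)\neq0$, where
\[
d(\lambda)=\frac{(-1)^{r-1}r}{\sigma_r(\lambda)}=\frac{(-1)^{r-1}r\{\lambda\}}{2i\sin\pi\lambda}.
\]
This meromorphic function is regular at every typical point, including the points of $r\Z$. Since
\begin{equation}\label{eq:braces}
\{\lambda_\pm\}=\pm(-1)^\ell\{j+1\}
\end{equation}
and $\lambda_+\equiv\lambda_-\pmod 2$, its poles at $\lambda_\pm$ have opposite residues:
\begin{equation}\label{eq:res}
d(\lambda_\pm+\delta)=\pm\frac\rho\delta+O(1),\qquad \rho=(-1)^{j+\ell(r+1)}\frac{r\{j+1\}}{2\pi i}\neq0.
\end{equation}

\section{Logarithmic invariants via residues}\label{sec:links}

We treat tangles and the Casimir element together. Let $z=(z_W)_{W\in\cC}$ be a natural endomorphism of the identity functor, so that $z_{W'}f=fz_W$ for every $f:W\to W'$. Call $z$ \emph{analytic} if, for each $S\in\cC$, the matrix of $z_{V_\lambda\otimes S}$ is an entire function of $\lambda$. Here we use the basis \eqref{eq:V} and a fixed weight basis of $S$. Taking $S=S_0$ gives $z_{V_\lambda}=z(\lambda)\Id$ with $z(\lambda)$ entire.

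\begin{lemma}\label{lem:analytic}
The identity, the Casimir element and every $T$ as in Theorem \ref{thm:links} define analytic natural endomorphisms.
\end{lemma}

\begin{proof}
For the first two this is clear from \eqref{eq:V}. The family $T_W$ is natural because a coupon $f$ slides from one end of the open strand to the other. On $V_\lambda\otimes S$ and its dual, the matrices of $E,F,K^{\pm1}$ are entire in $\lambda$, and $H$ is diagonal with entries affine in $\lambda$. By \eqref{eq:R}, all braidings, their inverses and the duality morphisms have entire matrices. In a blackboard-framed diagram, $T_{V_\lambda\otimes S}$ is obtained from these and from constant coupons by composition and tensor product.
\end{proof}

Fix $P=P_j\otimes\CC^H_{\ell r}$ and write $x=x_{j,\ell}$.

\begin{proposition}\label{prop:trace}
For every analytic $z$,
\begin{equation}\label{eq:trace}
t_P(z_P)=\lim_{\delta\to0}\Big(d(\lambda_++\delta)\,z(\lambda_++\delta)+d(\lambda_-+\delta)\,z(\lambda_-+\delta)\Big).
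\end{equation}
\end{proposition}

\begin{proof}
For projective $W$ put $I(W)=t_W(z_W)$. By naturality of $z$ and cyclicity of $t$, this number depends only on the isomorphism class of $W$ and is additive on direct sums.

Put $n=r-1-j$ and $S_{-1}=0$. For $|\delta|<1$ let $Y_0=P$ and $Y_\delta=V_{\lambda_++\delta}\oplus V_{\lambda_-+\delta}$ if $\delta\ne0$. The modules $Y_\delta$ and $V_{\ell r+\delta}$ are projective, also for $\delta=0$. Multiply the identity
\[
\chi_{S_n}=\chi_{S_{n-2}}+q^{nu}+q^{-nu}
\]
by $\chi_{V_{\ell r+\delta}}$. By \eqref{eq:chars}, \eqref{eq:charP} and Lemma \ref{lem:char},
\[
V_{\ell r+\delta}\otimes S_n\cong(V_{\ell r+\delta}\otimes S_{n-2})\oplus Y_\delta\qquad(|\delta|<1).
\]
Thus $I(Y_\delta)=I(V_{\ell r+\delta}\otimes S_n)-I(V_{\ell r+\delta}\otimes S_{n-2})$.

For any $S$ and typical $\lambda$, the partial trace property says that $I(V_\lambda\otimes S)$ is $d(\lambda)$ times the scalar $\ptr_S(z_{V_\lambda\otimes S})$. This scalar is entire in $\lambda$, and $d$ is regular at $\ell r$. Hence $I(Y_\delta)$ is continuous at $\delta=0$, which is \eqref{eq:trace}.
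\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:links}]
The function $T(\lambda)$ is entire by Lemma \ref{lem:analytic}, and the formula for $t_P(T_P)$ is \eqref{eq:trace} with $z=T$. Now let $z$ be any analytic natural endomorphism, and write $z_P=a\,\Id+b\,x$.

A vector of top weight in $P$ gives a nonzero morphism $V_{\lambda_+}\to P$. By naturality $z(\lambda_+)$ is an eigenvalue of $z_P$, so $z(\lambda_+)=a$. The limit \eqref{eq:trace} is finite, so \eqref{eq:res} forces $z(\lambda_-)=z(\lambda_+)$. Applying \eqref{eq:trace} and \eqref{eq:res} to $z-a\,\Id$ now gives
\begin{equation}\label{eq:key}
b\,t_P(x)=\rho\,\big(z'(\lambda_+)-z'(\lambda_-)\big).
\end{equation}

Take first $z=C$, so that $b=(-1)^\ell$ by \eqref{eq:casimir}. Acting on $v_0$ we find
\[
C(\lambda)=-\frac{q^\lambda+q^{-\lambda}}{\{1\}^2},\qquad C'(\lambda)=-\frac{\pi i\{\lambda\}}{r\{1\}^2}.
\]
With \eqref{eq:braces}, equation \eqref{eq:key} becomes
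\begin{equation}\label{eq:tx}
t_P(x)=-\rho\,\frac{2\pi i\{j+1\}}{r\{1\}^2}\neq0.
\end{equation}
Then take $z=T$ and divide \eqref{eq:key} by \eqref{eq:tx}:
\[
b=\frac{r\{1\}^2}{2\pi i\{j+1\}}\big(T'(\lambda_-)-T'(\lambda_+)\big).
\]
This equals the stated limit, because $T(\lambda_+)=T(\lambda_-)$ and $[\delta]=\frac{2\pi i}{r\{1\}}\delta+O(\delta^3)$.
\end{proof}

For the Hopf link, the function $T(\lambda)$ is a character.

\begin{corollary}\label{cor:hopf}
For all $X\in\cC$ and $\lambda\in\CC$ we have $\Phi_{X,V_\lambda}=\chi_X(\lambda)\Id$, and
\[
\Phi_{X,P}=\chi_X(\lambda_-)\,\Id+\frac{r\{1\}^2}{2\pi i\{j+1\}}\big(\chi_X'(\lambda_-)-\chi_X'(\lambda_+)\big)\,x.
\]
\end{corollary}

\begin{proof}
The first formula is the usual highest weight computation \cite{GPT,CGP}. Let $y\in X(h)$. Since $Ev_0=0$, formula \eqref{eq:R} gives
\[
c_{X,V_\lambda}c_{V_\lambda,X}(v_0\otimes y)\in q^{(\lambda+r-1)h}\,v_0\otimes y+\sum_{k>0}v_k\otimes X(h+2k).
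\]
Only the first term contributes to the partial trace, where it is multiplied by $q^{(1-r)h}$. Summing over a weight basis of $X$ gives $\chi_X(\lambda)$. The second formula follows from Theorem \ref{thm:links}.
\end{proof}

\begin{remark}\label{rem:misprints}
In the arXiv version of \cite{CMR}, the weight $\lambda_+$ is sometimes printed as $-1-j-r+\ell r$ (their $i$ is our $j$) instead of $-1-j+r+\ell r$. Also, the derivative formula for $b$ there lacks a factor $-\{1\}^2$. The limit formula for $b$ in their Section 4.1 agrees with ours, and it produces this factor when evaluated. As a check, Corollary \ref{cor:hopf} with $X=V_\beta$ and $\ell=0$ gives
\[
b=\frac{(-1)^{r-j}r}{[j+1]^2}\big(q^{(r-1-j)\beta}+q^{-(r-1-j)\beta}\big),
\]
which is the value they list for this Hopf link.
\end{remark}

\section{Open Hopf links and asymptotic dimensions}\label{sec:comparison}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
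The map $\alpha\mapsto\frac{\alpha+r-1}{\sqrt{2r}}$ sends $\CC\setminus\Z$ bijectively onto $\CC\setminus L'$, and it sends $kr$ to $\alpha_{1-k,r}$. So the typical $V_\alpha$ correspond to the irreducible Fock modules, and the remaining simple modules to the $M_{t,s}$ with $s<r$. Thus $\varphi$ is a bijection. Comparing \eqref{eq:psi} with \eqref{eq:chars},
\begin{equation}\label{eq:match}
\psi_{\varphi(X)}=\chi_X\qquad\text{for every simple }X.
\end{equation}

(1) Extend $\psi$ additively from the irreducible modules to the Grothendieck group. By Lemma \ref{lem:char}, $\chi$ is an injective ring homomorphism. By \eqref{eq:match} it therefore suffices to check that $\psi$ takes \eqref{eq:fusion} to the product of functions.

By \eqref{eq:fock} and the identity $q^{su}\sigma_r=q^{ru}\sigma_s+\sigma_{r-s}$, formula \eqref{eq:psi} for $\psi_{F_\mu}$ remains valid when $F_\mu$ is reducible. The first two rules in \eqref{eq:fusion} then amount to expanding $\sigma_r$, respectively $\sigma_s$, into powers of $q^u$. Next, the identity
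\[
\sigma_s=(q^{ru}+q^{-ru})\sigma_{s-r}+\sigma_{2r-s}\qquad(r<s<2r)
\]
shows that $\psi$ sends $N_{t,s}$ to $q^{(1-t)ru}\sigma_s$ for all $1\le s<2r$. So the third rule is the Clebsch--Gordan formula $\sigma_s\sigma_{s'}=\sum_{l=0}^{\min(s,s')-1}\sigma_{s+s'-1-2l}$.

(2) Note that $\Phi_{S_0,W}=\Id_W$. In the first regime put $m=j+1+r(k+1)\notin r\Z$ and $\ell=k$, so that $\lambda_-=m-2r$. Since $x^2=0$, Corollary \ref{cor:hopf} gives $\Phi_{X,P}\circ x=\chi_X(\lambda_-)\,x$, and $t_P(x)\neq0$ by \eqref{eq:tx}. The quotient of traces is therefore
\[
\chi_X(m-2r)=\psi_{\varphi(X)}(m-2r)=\psi_{\varphi(X)}(m)=\qdim[\varphi(X)^\epsilon],
\]
by \eqref{eq:match} and \eqref{eq:qdim}.

In the second regime $\alpha=i\sqrt{2r}\,\epsilon$ is typical, since $\alpha\in\Z\setminus r\Z$ would give $\re\epsilon=0=B^r_\epsilon$. So $\md(V_\alpha)\ne0$, and by Corollary \ref{cor:hopf} the quotient of traces is $\chi_X(\alpha)=\psi_{\varphi(X)}(\alpha)=\qdim[\varphi(X)^\epsilon]$.
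\end{proof}

\end{document}
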